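\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\newcommand{\stbt}[4]{\left(\begin{smallmatrix}#1 & #2 \\ #3 & #4\end{smallmatrix}\right)}

\title[Adelic open image via Sylow subgroups]{Adelic open image for modular forms via Sylow subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
    \newtheorem{theorem}{Theorem}[subsection]
    \newtheorem{lemma}[theorem]{Lemma}
    \newtheorem{proposition}[theorem]{Proposition}
    \newtheorem*{maintheorem}{Theorem}
\theoremstyle{definition}
    \newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
    \newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\norm}{norm}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
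\DeclareMathOperator{\tr}{tr}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\fru}{\mathfrak{u}}
\newcommand{\frsl}{\mathfrak{sl}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\Qp}{\QQ_p}
\newcommand{\Zp}{\ZZ_p}
\newcommand{\Qhat}{\hat{\QQ}}
\newcommand{\Zhat}{\hat{\ZZ}}
\newcommand{\Qpbar}{\overline{\QQ}_p}
\newcommand{\Fpbar}{\overline{\FF}_p}
\newcommand{\into}{\hookrightarrow}
\numberwithin{equation}{subsection}

\begin{document}

\begin{abstract}
 We give a short proof of Loeffler's adelic open image theorem for a non-CM newform, and for any finite set of such forms. Like the original, it starts from the $p$-adic theorems of Momose and Ribet. The passage to the adeles uses one Sylow subgroup and one commutator. It needs no classification of subgroups or automorphisms of $\PSL_2$, and no lifting theorem.
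\end{abstract}

\maketitle

\section*{Introduction}

Serre's work \cite{serre68, serre72} on an elliptic curve over $\QQ$ without complex multiplication gives three statements about the action of $G_\QQ = \Gal(\overline{\QQ}/\QQ)$ on its torsion points:
\begin{enumerate}
 \item[(A)] each $p$-adic image is open in $\GL_2(\Zp)$;
 \item[(B)] almost every $p$-adic image equals $\GL_2(\Zp)$;
 \item[(C)] the adelic image is open in $\GL_2(\Zhat)$.
\end{enumerate}
(Throughout, ``almost every'' allows finitely many exceptions.) The first two statements look at one prime at a time. To reach the third, one must control the relations between different primes.

For a non-CM newform $f$ of weight at least 2, the role of $\GL_2$ is taken by a quaternion algebra $B_f$, and that of $G_\QQ$ by an open subgroup $H_f$; both are recalled in \S\ref{sect:one}. Here (A) is a theorem of Momose \cite{momose81}, and (B) a theorem of Ribet \cite{ribet85}. Statement (C) was proved by Ribet \cite{ribet75} in level 1 and by Loeffler \cite[Theorems 2.3.1, 3.4.1 and 3.4.2]{loeffler} in general, in the following form. We write $\Qhat$ for the finite adeles and $\chi: G_\QQ \to \Zhat^\times$ for the cyclotomic character.

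\begin{maintheorem}[Loeffler]
 Let $f_1, \dots, f_n$, with $n \ge 1$, be non-CM newforms of weights $k_i \ge 2$, none of which is Galois-conjugate to a twist of another. Then the image of $\bigcap_i H_{f_i}$ under $(\rho_{f_1}, \dots, \rho_{f_n}, \chi)$ is open in $G(\Qhat)$, where
 \[ G = \{ (x_1, \dots, x_n, \lambda) \in B_{f_1}^\times \times \dots \times B_{f_n}^\times \times \mathbf{G}_m : \norm(x_i) = \lambda^{1-k_i} \text{ for all } i \}. \]
\end{maintheorem}

Our purpose is to derive this from the theorems of Momose and Ribet by simpler means. For one form, the proof in \cite{loeffler} follows \cite[\S IV.3]{serre68}. It uses Dickson's list of subgroups to show that the simple groups $\PSL_2(\FF)$ occurring at $p$ occur at no other prime, and then a lifting theorem of Serre and Ribet to return from these finite quotients to the $p$-adic group. Serre's general independence criterion \cite{serre13} offers another route, but it rests on theorems of Jordan and Nori, on the orders of the finite simple groups of Lie type, and on class field theory.

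We instead construct elements of the image that are trivial away from $p$. Lift the upper unipotent group at $p$ to a Sylow pro-$p$ subgroup $P$ of its preimage, and choose an element $t$ that normalizes $P$ and has diagonal $(2, \frac12)$ at $p$. At any other prime, $P$ is a finite group of odd order acting on a plane, so $t^2$ commutes with it. Thus the commutators of $t^2$ with $P$ are trivial away from $p$, while at $p$ they fill out the unipotent group once $p \ge 7$. This is Proposition \ref{prop:key}. It replaces Dickson's theorem, the simplicity of $\PSL_2$ and the lifting theorem together, and the case $n = 1$ follows in \S\ref{sect:one}.

In \S\ref{sect:joint} we treat all $n$ at once. The argument of \cite{loeffler}, which builds on \cite[\S 6]{ribet75} and \cite[\S 7.2]{LLZ14}, is written out for $n = 2$. It uses Goursat's lemma, the isomorphisms between the groups $\PSL_2(\FF)$ and between quaternionic Lie algebras, and Ramakrishnan's theorem \cite{ramakrishnan} on sets of primes of positive density. We compare composition factors of adjoint modules instead, and modulo $p$ we add a count of lower-left entries of unipotent matrices (Lemma \ref{lemma:count}). The only further arithmetic inputs are the theorems of Chebotarev and Kronecker--Weber, and the Hodge--Tate weights of a newform.

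Several ingredients are borrowed. The choice of $t$ is the Frattini argument, which appears for a different purpose in \cite[\S 5.2]{serre13}. Studying a finite linear group through the logarithms of its unipotent elements is Nori's idea \cite{nori}. The routine reductions in Theorem \ref{thm:group}, and the use of one Frobenius element to exclude almost all primes, are as in \cite{loeffler}. Other sources are named where they are used.

\section{Profinite group theory}

We use Sylow's theorems for profinite groups: Sylow pro-$p$ subgroups exist, they are conjugate, and continuous surjections carry them onto Sylow pro-$p$ subgroups \cite[\S I.1.4]{serreGC}. We also use the basic correspondence between closed subgroups of a $p$-adic Lie group and their Lie algebras \cite[Part II]{serreLie}. Commutators are written $[x, y] = x y x^{-1} y^{-1}$.

\subsection{A preliminary lemma}

Let $R$ be a finite product of commutative local rings, with $30 \in R^\times$. Put $e(a) = \stbt 1 a 0 1$ and $E(R) = \{ e(a) : a \in R \}$.

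\begin{lemma}
 \label{lemma:elementary}
 If $s \in \SL_2(R)$ is upper triangular with diagonal $(4, \frac14)$, then $u \mapsto [s, u]$ maps $E(R)$ onto itself. The group $\SL_2(R)$ is generated by the conjugates of $E(R)$, and is perfect.
\end{lemma}

\begin{proof}
 We have $[s, e(a)] = e(15a)$. By row reduction, $\SL_2(R)$ is generated by $E(R)$ and its transpose, which is a conjugate of $E(R)$. The commutator subgroup is normal and contains $E(R)$, so it is the whole group.
\end{proof}

\subsection{Compact subgroups of adele groups}
\label{sect:adele}

Let $F = F_1 \times \dots \times F_n$ be a product of number fields, and $B = B_1 \times \dots \times B_n$, with $B_i$ a quaternion algebra over $F_i$, possibly split. A \emph{place} of $F$ means a finite place of one of the $F_i$. Given integers $k_1, \dots, k_n$, define an algebraic group over $\QQ$ by
\[ G = \{ (x, \lambda) \in B^\times \times \mathbf{G}_m : \norm(x_i) = \lambda^{1-k_i} \text{ for all } i \}, \]
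where $\norm$ is the reduced norm. Let $G^\circ$ be the kernel of $\lambda: G \to \mathbf{G}_m$, that is, the norm one group of $B$.

Integral points are taken with respect to a fixed maximal order $\cO_B$. Put $\cO_p = \cO_F \otimes \Zp$. When $B$ is unramified above $p$ we identify $\cO_B \otimes \Zp$ with $M_2(\cO_p)$, so that $G^\circ(\Zp) = \SL_2(\cO_p)$.

For $u = (x, \lambda) \in G(\Qhat)$, we write $u_p \in (B \otimes \Qp)^\times$ and $u_w \in B_w^\times$ for the components of $x$ at a prime $p$ and at a place $w$, and we use the same notation for subgroups. If $U$ is a compact subgroup, then $U_p \subseteq (\cO_B \otimes \Zp)^\times$ for almost every $p$, by the definition of the adelic topology.

\begin{proposition}
 \label{prop:key}
 Let $U$ be a compact subgroup of $G^\circ(\Qhat)$. Let $p \ge 7$ be a prime, unramified in $B$, with $U_p = \SL_2(\cO_p)$. Then $U$ contains $\SL_2(\cO_p)$, embedded in $G^\circ(\Qhat)$ with trivial components away from $p$.
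\end{proposition}

\begin{proof}
 Let $D = \{ u \in U : u_p \in E(\cO_p) \}$, and let $P$ be a Sylow pro-$p$ subgroup of $D$. Since $E(\cO_p)$ is a pro-$p$ group, $P_p = E(\cO_p)$. Choose $t \in U$ with $t_p = \stbt 2 0 0 {1/2}$. It normalizes $D$, so $t P t^{-1} = d P d^{-1}$ for some $d \in D$. Replace $t$ by $d^{-1} t$. Now $t$ normalizes $P$, and $t_p$ is upper triangular with diagonal $(2, \frac12)$.

 Let $w$ be a place above a prime $q \ne p$. The pro-$p$ group $P_w$ meets an open pro-$q$ subgroup of $B_w^\times$ trivially, so it is a finite $p$-group. Embed $B_w^\times$ in $\GL_2(\overline{F}_w)$. A group of odd order has no irreducible representation of degree 2 in characteristic zero, so $P_w$ acts by a sum of two characters. If they are equal, $P_w$ is scalar. If they are distinct, $t_w$ permutes their two eigenlines, and $t_w^2$ preserves each of them. In both cases $t_w^2$ commutes with $P_w$.

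 Hence the elements $[t^2, u] \in U$, for $u \in P$, are trivial away from $p$. By Lemma \ref{lemma:elementary} they make up $E(\cO_p)$, and their conjugates under $U$ generate $\SL_2(\cO_p)$.
\end{proof}

\begin{definition}
 A compact subgroup $U$ of $G(\Qhat)$ is \emph{locally large} if $U_p$ contains an open subgroup of $G^\circ(\Qp)$ for every $p$, and contains $G^\circ(\Zp)$ for almost every $p$.
\end{definition}

The next statement includes Theorems 1.2.2 and 1.2.3 of \cite{loeffler}.

\begin{theorem}
 \label{thm:group}
 If $U$ is locally large, then $U^\circ = U \cap G^\circ(\Qhat)$ is open in $G^\circ(\Qhat)$. If in addition $\lambda(U)$ is open in $\Qhat^\times$, then $U$ is open in $G(\Qhat)$.
\end{theorem}

\begin{proof}
 The compact group $(U^\circ)_p$ contains all commutators of $U_p$. The Lie algebra $\frg$ of $G^\circ(\Qp)$ becomes a sum of copies of $\frsl_2$ over $\Qpbar$, so $[\frg, \frg] = \frg$, and $(U^\circ)_p$ is open in $G^\circ(\Qp)$ for every $p$. For almost every $p$ the group $G^\circ(\Zp)$ is perfect, and so $(U^\circ)_p = G^\circ(\Zp)$ for almost every $p$.

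 By Proposition \ref{prop:key}, the closed group $U^\circ$ has the form $V \times \prod_{p \notin S} G^\circ(\Zp)$, with $S$ finite and $V \subseteq \prod_{p \in S} G^\circ(\Qp)$. Intersect $V$ with a product of open pro-$p$ subgroups, one for each $p \in S$. The resulting group $V'$ has finite index in $V$, so each $V'_p$ is open. A Sylow pro-$p$ subgroup of $V'$ maps onto $V'_p$ and is trivial in the other factors. Therefore $V' = \prod_{p \in S} V'_p$, and $U^\circ$ is open.

 Finally, $U \cap G(\Zhat)$ has finite index in $U$. If $\lambda(U)$ is open, it follows that the image of $U \cap G(\Zhat)$ in $\Zhat^\times$ has finite index. Its intersection with $G^\circ(\Zhat)$ has finite index in $G^\circ(\Zhat)$ by the above. So it is a closed subgroup of finite index in $G(\Zhat)$, and is open.
\end{proof}

\section{Large image for one modular form}
\label{sect:one}

\subsection{Setup}

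Fix a non-CM newform $f$ of weight $k \ge 2$, level $N$ and character $\varepsilon$, with coefficient field $L$. Let $\rho_{f,p}: G_\QQ \to \GL_2(L \otimes \Qp)$ be its $p$-adic representation, and $\rho_f = \prod_p \rho_{f,p}$. As in \cite{loeffler}, we normalize so that a geometric Frobenius element at $\ell \nmid Np$ has trace $a_\ell(f)$ and determinant $\varepsilon(\ell) \ell^{k-1}$.

The \emph{inner twists} of $f$ are the pairs $(\gamma, \psi)$, with $\gamma$ an automorphism of $L$ and $\psi$ a Dirichlet character, for which $f^\gamma = f \otimes \psi$. Let $F = F_f$ be the field fixed by all these $\gamma$, and let $H = H_f \subseteq G_\QQ$ be the common kernel of all these $\psi$. The group $H$ is open and contains
\[ H^\circ = \ker \chi. \]
Since $\overline{f} = f \otimes \varepsilon^{-1}$, the character $\varepsilon$ is trivial on $H$, and $\det \rho_f = \chi^{1-k}$ there.

\subsection{The theorems of Momose and Ribet}

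We quote the following from \cite[\S 4]{momose81} and \cite[\S 3]{ribet85}. It is also the starting point of \cite{loeffler}.

\begin{theorem}[Momose, Ribet]
 \label{thm:MR}
 There is a quaternion $F$-algebra $B = B_f \subseteq M_2(L)$ such that, in suitable bases, $\rho_f$ restricts to a continuous homomorphism $H \to (B \otimes \Qhat)^\times$ with the following properties.
 \begin{enumerate}
  \item[(A)] For every $p$, the group $\rho_{f,p}(H)$ is open in
  \[ \{ x \in (B \otimes \Qp)^\times : \norm(x) \in \Qp^\times \}. \]
  \item[(B)] For almost every $p$, it is conjugate in $(B \otimes \Qp)^\times = \GL_2(F \otimes \Qp)$ to
  \[ \{ x \in \GL_2(\cO_p) : \det x \in (\Zp^\times)^{k-1} \}. \]
 \end{enumerate}
\end{theorem}

\subsection{Adelic open image}

Let $G$ be the group of \S\ref{sect:adele} for these $F$, $B$ and $k$.

\begin{theorem}
 \label{thm:one}
 The group $U = (\rho_f, \chi)(H)$ is open in $G(\Qhat)$. In particular, $\rho_f(H^\circ)$ is open in $G^\circ(\Qhat)$.
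\end{theorem}

\begin{proof}
 The group $U$ is compact, and $\lambda(U) = \chi(H)$ is open because $\chi$ is surjective. By (A), each $U_p$ contains an open subgroup of $G^\circ(\Qp)$. For almost every $p$, the group $U_p \cap G^\circ(\Qp)$ lies in $G^\circ(\Zp)$, and by (B) it is a maximal compact subgroup of $G^\circ(\Qp)$, so it equals $G^\circ(\Zp)$. Thus $U$ is locally large, and Theorem \ref{thm:group} applies.
\end{proof}

\section{Joint large image}
\label{sect:joint}

\subsection{Preliminaries}

Let $f_1, \dots, f_n$ be non-CM newforms of weights $k_i \ge 2$, none of which is Galois-conjugate to a twist of another. Write $L_i, F_i, B_i, H_i, G_i, \rho_i$ for the objects attached to $f_i$ in \S\ref{sect:one}. Form $F$, $B$ and $G$ as in \S\ref{sect:adele}, so that $G^\circ = \prod_i G_i^\circ$, and put $H = \bigcap_i H_i$ and $\rho = (\rho_1, \dots, \rho_n)$. We write $\rho_p = (\rho_{1,p}, \dots, \rho_{n,p})$ for the component of $\rho$ at $p$.

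By Theorem \ref{thm:one}, each $\rho_i(H^\circ)$ is open in $G_i^\circ(\Qhat)$. We shall show that $\rho(H^\circ)$ is locally large. Both halves of the proof use the following observation.

\begin{lemma}
 \label{lemma:modules}
 Let $M_1, \dots, M_n$ be finite-dimensional representations of a group over a field, no two of which have a composition factor in common. A subrepresentation $M \subseteq \bigoplus_i M_i$ that maps onto each $M_i$ is the whole sum.
\end{lemma}

\begin{proof}
 Each composition factor of $M_i$ occurs in $M$ at least as often as in $M_i$. Hence $\dim M \ge \sum_i \dim M_i$.
\end{proof}

An embedding $\tau: L_i \into \Qpbar$ gives a representation $\rho_{i,\tau}: G_\QQ \to \GL_2(\Qpbar)$. Let $A_{i,\tau}$ be $\frsl_2(\Qpbar)$, with $G_\QQ$ acting by conjugation through $\rho_{i,\tau}$. The next lemma is well known; it amounts to the easy case of the theorem of \cite{ramakrishnan}, in which the adjoint traces agree at almost every prime.

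\begin{lemma}
 \label{lemma:twist}
 Each $A_{i,\tau}$ is irreducible, and $A_{i,\tau} \not\cong A_{j,\tau'}$ when $i \ne j$.
\end{lemma}

\begin{proof}
 A stable subspace is stable under the Lie algebra of $\rho_{i,\tau}(H^\circ)$. This spans $\frsl_2(\Qpbar)$ because $\rho_{i,p}(H^\circ)$ is open in $G_i^\circ(\Qp)$. Irreducibility follows, since $\frsl_2$ is simple.

 Suppose that $\phi: A_{i,\tau} \to A_{j,\tau'}$ is an isomorphism. By Schur's lemma it multiplies the invariant form $\tr(XY)$ by a constant. As the dimension is odd, some scalar multiple of $\phi$ lies in $\SO_3(\Qpbar) = \PGL_2(\Qpbar)$, that is, it is conjugation by a matrix. Hence $\rho_{j,\tau'} \cong \rho_{i,\tau} \otimes \eta$ for a continuous character $\eta$.

 The representation $\rho_{i,\tau}$ is Hodge--Tate at $p$, and its two weights differ by $k_i - 1$ \cite{faltings}. So $A_{i,\tau}$ has weights $0, \pm(k_i - 1)$, which forces $k_i = k_j$. Comparing determinants now shows that $\eta$ has finite order, so it is a Dirichlet character. Thus $f_j$ is Galois-conjugate to a twist of $f_i$, and $i = j$.
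\end{proof}

\subsection{Open image for every $p$}

\begin{proposition}
 \label{prop:allp}
 For every $p$, the group $\rho_p(H^\circ)$ is open in $G^\circ(\Qp)$.
\end{proposition}

\begin{proof}
 Put $\frg_i = \Lie G_i^\circ(\Qp) = \Lie \rho_{i,p}(H^\circ)$. The Lie algebra $\fru$ of $\rho_p(H^\circ)$ is a subspace of $\bigoplus_i \frg_i$ that maps onto each summand. Since $H^\circ$ is normal in $G_\QQ$, all these spaces are stable under conjugation by $G_\QQ$. We have
 \[ \frg_i \otimes_{\Qp} \Qpbar \subseteq \frsl_2(L_i \otimes \Qp) \otimes_{\Qp} \Qpbar = \bigoplus_\tau A_{i,\tau}, \]
 so Lemmas \ref{lemma:modules} and \ref{lemma:twist} give $\fru = \bigoplus_i \frg_i$.
\end{proof}

\subsection{Full image for almost every $p$}

We begin with two lemmas on matrices. The first is a case of Klingenberg's description of normal subgroups over local rings \cite{klingenberg}.

\begin{lemma}
 \label{lemma:normal}
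 Let $R$ be a commutative local ring with $30 \in R^\times$, and let $W$ be a subgroup of $\GL_2(R)$ normalized by $\SL_2(R)$. Then either $W$ is scalar modulo the maximal ideal, or $W \supseteq \SL_2(R)$.
\end{lemma}

\begin{proof}
 If $g \in W$ has non-scalar reduction, then $R^2$ has a basis of the form $(gx, x)$. In this basis let $h = \stbt 2 0 0 {1/2}$. The element $s = [h, g] \in W$ has determinant 1 and sends $gx$ to $4gx$, so it is upper triangular with diagonal $(4, \frac14)$. By Lemma \ref{lemma:elementary}, $W$ contains $E(R)$, and hence $\SL_2(R)$.
\end{proof}

For an invertible $2 \times 2$ matrix $x$, put $\theta(x) = \tr(x)^2 / \det(x)$. Conjugation by $x$ on $\frsl_2$ has trace $\theta(x) - 1$.

\begin{lemma}
 \label{lemma:count}
 Let $\FF$ and $\FF'$ be finite fields of odd characteristic $p$. Let $V$ be a subgroup of $\GL_2(\FF) \times \GL_2(\FF')$ whose projections contain $\SL_2(\FF)$ and $\SL_2(\FF')$, and suppose that $y$ is scalar whenever $(1, y) \in V$. Then for every $(x, y) \in V$, the elements $\theta(x)$ and $\theta(y)$ have the same minimal polynomial over $\FF_p$.
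\end{lemma}

\begin{proof}
 Let $M \subseteq \frsl_2(\FF) \oplus \frsl_2(\FF')$ be the $\FF_p$-span of the elements $u - 1$, for $u \in V$ of $p$-power order. It is stable under conjugation by $V$. It maps onto both summands, because $\frsl_2$ is additively generated by nilpotent matrices, and each unipotent matrix in either factor lifts to an element of $V$ of $p$-power order.

 We show that $M$ is not the whole sum. The kernel of $V \to \GL_2(\FF)$ is central of order prime to $p$. So the Sylow $p$-subgroups of $V$ correspond bijectively to those of $\SL_2(\FF)$, that is, to the lines in $\FF^2$, and each has order $\#\FF$. If $P$ and $Q$ are two distinct ones, then every one other than $P$ is $g Q g^{-1}$ for some $g \in P$. Choose bases in which $P$ is upper unipotent in both factors, and let
 \[ c: \frsl_2(\FF) \oplus \frsl_2(\FF') \to \FF \oplus \FF' \]
 be the pair of lower-left entries. This map vanishes on $P - 1$ and is invariant under conjugation by $P$, so $c(M)$ is spanned by $c(Q - 1)$. But $Q - 1$ is already an additive group, being conjugate to $P - 1$. Hence $\# c(M) \le \#\FF$, and $c(M) \ne \FF \oplus \FF'$.

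 By Lemma \ref{lemma:modules}, the $V$-modules $\frsl_2(\FF) \otimes_{\FF_p} \Fpbar$ and $\frsl_2(\FF') \otimes_{\FF_p} \Fpbar$ share a composition factor. Each is a sum of copies of $\frsl_2(\Fpbar)$, indexed by the embeddings of the field in $\Fpbar$, and each copy is irreducible, already under $\SL_2(\FF_p)$. Taking traces on a common factor gives embeddings $\tau, \tau'$ with $\tau(\theta(x)) = \tau'(\theta(y))$ for all $(x, y) \in V$.
\end{proof}

We return to the forms $f_i$. For almost every $p$ we have $\rho_p(H) \subseteq \GL_2(\cO_p)$. A place $v$ of $F$ above such a $p$ then gives a representation $\rho_v: H \to \GL_2(\cO_v)$, with reduction $\bar\rho_v: H \to \GL_2(\FF_v)$.

\begin{lemma}
 \label{lemma:frob}
 Let $i \ne j$. There is $\sigma \in H$ with the following property: for almost every $p$, and all places $v$ of $F_i$ and $w$ of $F_j$ above $p$, the elements $\theta(\bar\rho_v(\sigma))$ and $\theta(\bar\rho_w(\sigma))$ have different minimal polynomials over $\FF_p$.
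\end{lemma}

\begin{proof}
 Fix a prime $q$. Let $\Omega$ be the open set of $\sigma \in H$ such that $\theta(\rho_{i,\tau}(\sigma)) \ne \theta(\rho_{j,\tau'}(\sigma))$ for all embeddings $\tau, \tau'$ into $\overline{\QQ}_q$. It is not empty. Indeed, Proposition \ref{prop:allp} provides $\sigma$ with $\rho_{i,q}(\sigma) = 1$ and $\rho_{j,q}(\sigma) = \exp X$, where $X$ is a small invertible element of trace zero in $B_j \otimes \QQ_q$. For this $\sigma$ the left side is always 4 and the right side never is.

 By Chebotarev's theorem, $\Omega$ contains a geometric Frobenius element $\sigma$ at a prime $\ell \ne q$ dividing none of the levels. The algebraic numbers $a_\ell(f_i)^2 / \ell^{k_i - 1}$ and $a_\ell(f_j)^2 / \ell^{k_j - 1}$ are then not conjugate over $\QQ$. Their minimal polynomials $\Phi_i, \Phi_j \in \ZZ[1/\ell][T]$ are therefore coprime, and remain so modulo almost every $p \ne \ell$. Since $\theta(\bar\rho_v(\sigma))$ is a root of $\Phi_i$ and $\theta(\bar\rho_w(\sigma))$ is a root of $\Phi_j$, the lemma follows.
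\end{proof}

\begin{proposition}
 \label{prop:almostallp}
 For almost every $p$, we have $\rho_p(H^\circ) = G^\circ(\Zp)$.
\end{proposition}

\begin{proof}
 Take $p \ge 7$ so large that the $\rho_v$ are defined, that $\rho_{i,p}(H^\circ) = G_i^\circ(\Zp)$ for every $i$, and that the conclusion of Lemma \ref{lemma:frob} holds for all $i \ne j$. For $w \mid p$ let $K_w = H^\circ \cap \ker \rho_w$. We claim that
 \begin{equation}
  \label{eq:pair}
  \rho_v(K_w) = \SL_2(\cO_v) \quad \text{for all distinct places } v, w \text{ of } F \text{ above } p.
 \end{equation}

 If $v$ and $w$ belong to the same $F_i$, this holds by the choice of $p$. Suppose that they belong to different factors and that \eqref{eq:pair} fails. Then $\bar\rho_v(K_w)$ is scalar, by Lemma \ref{lemma:normal}. The map $(\rho_w, \chi)$ embeds $(\ker \bar\rho_w) / K_w$ in the product of a pro-$p$ group and an abelian group, so $\bar\rho_v(\ker \bar\rho_w)$ is solvable. It cannot contain the perfect group $\SL_2(\FF_v)$, so it too is scalar, by Lemma \ref{lemma:normal} over $\FF_v$. Now Lemma \ref{lemma:count} applies to $V = (\bar\rho_w, \bar\rho_v)(H)$ and contradicts Lemma \ref{lemma:frob}. This proves the claim.

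 We pass from pairs of places to all places by Ribet's commutator argument \cite[\S 5.2]{ribet76}. If two normal subgroups $K, K'$ of $H^\circ$ both map onto the perfect group $\SL_2(\cO_v)$, then so does $[K, K'] \subseteq K \cap K'$. By \eqref{eq:pair}, the intersection of the $K_w$ for $w \ne v$ therefore maps onto $\SL_2(\cO_v)$. Thus $\rho_p(H^\circ)$ contains every factor of $G^\circ(\Zp) = \prod_{v \mid p} \SL_2(\cO_v)$.
\end{proof}

\subsection{The joint adelic image}

\begin{theorem}
 \label{thm:joint}
 The group $(\rho_1, \dots, \rho_n, \chi)(H)$ is open in $G(\Qhat)$.
\end{theorem}

\begin{proof}
 It is compact, and it is locally large by Propositions \ref{prop:allp} and \ref{prop:almostallp}. Its image under $\lambda$ is the open group $\chi(H)$. Apply Theorem \ref{thm:group}.
\end{proof}

\begin{remark}
 This is the theorem of the introduction. Theorems 3.4.1 and 3.4.2 of \cite{loeffler} are phrased as dichotomies, and both follow from it: twisting and Galois conjugation preserve the weight, and a CM form equals its own twist by a nontrivial character.
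\end{remark}

\end{document}
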